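\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\dd}{dd}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A D2 complex with no two-dimensional topological model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a finite complex that satisfies Wall's condition D2 and is not homotopy equivalent to any Hausdorff space of covering dimension two. The proof extends a theorem of Howie from 2-complexes to arbitrary two-dimensional spaces. We deduce that no algorithm decides which D2 complexes have a two-dimensional model.
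\end{abstract}
\maketitle

Let $X$ be a finite connected CW complex. Its homotopy type can be assigned a dimension in three ways. Let $\dd(X)$ be the least dimension of a complex that dominates $X$, let $\td(X)$ be the least covering dimension of a Hausdorff space homotopy equivalent to $X$, and let $\gd(X)$ be the least dimension of a CW complex homotopy equivalent to $X$. Then
\[
\dd(X)\le\td(X)\le\gd(X).
\]
By work of Wall \cite{Wall65} and Stallings \cite{St68}, these numbers agree unless $\dd(X)=2$ and $\gd(X)=3$. We call $X$ a \emph{D2 complex} if $\dim X\le3$ and $\partial_3\colon C_3(\widetilde X)\to C_2(\widetilde X)$ is split injective; this implies $\dd(X)\le2$. Wall asked whether a D2 complex can have $\gd(X)=3$. Examples were recently given by OpenAI \cite{OpenAI26}, by Bartholdi, Bridson, Mikhailov and Nicholson \cite{BBMN}, and by Ivanov \cite{Iv26}.

Those results concern CW complexes, and they leave open the possibility that $\td(X)=\dd(X)$ always holds. No shape invariant can rule this out, because every D2 complex has the shape of a continuum of dimension at most two: take the inverse limit of a dominating 2-complex under the homotopy idempotent. Our main result rules it out nonetheless. Recall that a \emph{Peano continuum} is a Hausdorff continuous image of $[0,1]$, or equivalently a nonempty compact metrisable space that is connected and locally path connected.

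\begin{theorem}\label{thm:main}
Let $u=t(xy)^9t^{-1}$ and let $Y$ be the presentation complex of
\[
G=\langle x,y,t\mid xyx=yxy,\ uxu^{-1}=x^2,\ x^3=1\rangle .
\]
There is a \textnormal{D2} complex $X=Y\cup e^3$ such that every Hausdorff space homotopy equivalent to $X$ contains a Peano continuum of dimension at least three. Therefore $\dd(X)=2$ and $\td(X)=3$.
\end{theorem}

In particular, $X$ is not homotopy equivalent to any two-dimensional metric space, compact or not. The obstruction is the following restriction on fundamental groups.

\begin{theorem}\label{thm:tower}
Let $K$ be a connected CW complex with $H_2(K;\Z)=0$ and $H_1(K;\Z)$ torsion-free. Suppose that $K$ is homotopy equivalent to a Hausdorff space $M$ in which every Peano continuum has dimension at most two. Then every finitely generated subgroup of $\pi_1K$ with finite abelianisation is contained in a finitely generated perfect subgroup.
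\end{theorem}

When $M$ is a 2-complex, this is due to Howie \cite{Ho81}, and Ivanov \cite{Iv26} applied it to the D2 problem. We keep the classical idea of lifting a map through a tower of infinite cyclic covers. In the cellular setting, the vanishing of $H_2$ passes up the tower by a lemma of Adams \cite{Ad55} on cellular chains, and the tower stops because there are finitely many cells. Here we replace Adams's lemma by an interpolation argument for sheaves, and we let the tower be infinite.

A \emph{compactum} is a compact metrisable space. We use the following standard facts about the dimension and sheaf cohomology of compacta; see \cite{Br97,En78}.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item\label{f:cech} With constant coefficients, sheaf cohomology is \v Cech cohomology. It is homotopy invariant, agrees with cellular cohomology on finite complexes, and takes inverse limits to direct limits. The group $H^1(A;\Z)=[A,\R/\Z]$ is countable, and $H^1(A;\Z/p)$ classifies principal $\Z/p$-bundles over $A$.
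\item\label{f:right} If $\dim A\le2$, then $H^3(A;\mathcal F)=0$ for every sheaf $\mathcal F$. Hence a surjection of sheaves on $A$ induces a surjection on $H^2$.
\item\label{f:finite} Let $q\colon B\to A$ be a locally injective map of compacta. Then $\dim B\le\dim A$, by the finite sum theorem. The stalk of $q_*\Z$ at $a$ is the group of functions from the finite set $q^{-1}(a)$ to $\Z$, and $H^*(B;\Z)=H^*(A;q_*\Z)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Call a compactum $A$ \emph{thin} if $\dim A\le2$ and $H^2(A;\Z)=0$.

\smallskip\noindent\emph{Step 1: every Peano continuum $A\subset M$ is thin.}
Choose homotopy inverse maps $\phi\colon M\to K$ and $\psi\colon K\to M$, and a homotopy $h\colon M\times[0,1]\to M$ from the identity to $\psi\phi$. The set $\phi(A)$ lies in a finite connected subcomplex $K_0$. By the hypothesis on $H_*(K)$, there are finite connected subcomplexes $K_0\subset K_1\subset K_2$ such that each of the two inclusions kills $H_2$ and the torsion subgroup of $H_1$. By the universal coefficient theorem, restriction carries $H^2(K_2;\Z)$ into the subgroup $\Ext(H_1(K_1),\Z)$ of $H^2(K_1;\Z)$, and this subgroup restricts to zero on $K_0$. Thus $H^2(K_2;\Z)\to H^2(K_0;\Z)$ is zero.

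The set $A'=h(A\times[0,1])\cup\psi(K_2)$ is a union of two Peano continua that meet, so it is a Peano continuum and $\dim A'\le2$. By \ref{f:right} and \ref{f:finite}, the restriction $H^2(A';\Z)\to H^2(A;\Z)$ is onto. It is also zero, because the inclusion of $A$ is homotopic within $A'$ to the composite $A\to K_0\subset K_2\to A'$. Hence $A$ is thin.

\smallskip\noindent\emph{Step 2: if $A$ is thin and $\theta\colon A\to\R/\Z$ is continuous, then every compact subset $B$ of}
\[
\widetilde A=\{(a,r)\in A\times\R : \theta(a)=r+\Z\}
\]
\emph{is thin.}
Let $\pi\colon\widetilde A\to A$ be the covering projection and let $q=\pi|_B$. By \ref{f:finite}, $\dim B\le2$. For a function $\alpha$ on a set of the form $\pi^{-1}(U)$, put $(\Delta\alpha)(a,r)=\alpha(a,r+1)-\alpha(a,r)$. Define a sheaf $\cP_k$ on $A$ by
\[
\cP_k(U)=\{\alpha\colon\pi^{-1}(U)\to\Z \text{ locally constant} : \Delta^{k+1}\alpha=0\}.
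\]
A solution of $\Delta^{k+1}\alpha=0$ is determined by its values on $k+1$ consecutive sheets, and these can be arbitrary integers. So $\cP_k$ is locally constant, and its stalk at $a$ is the group of integer-valued polynomials of degree at most $k$ on the fibre $\pi^{-1}(a)$. For such a polynomial, $\Delta^k\alpha$ is constant along the fibre. This gives exact sequences
\[
0\longrightarrow\cP_{k-1}\longrightarrow\cP_k\xrightarrow{\ \Delta^k\ }\Z\longrightarrow0,
\qquad \cP_{-1}=0,
\]
in which $\Z$ is the constant sheaf. By induction, $H^2(A;\cP_k)=0$ for all $k$.

Since $B$ is compact, there is a $k$ such that each $q^{-1}(a)$ lies among $k+1$ consecutive points of $\pi^{-1}(a)$. Restriction of functions to $B$ is then a map $\cP_k\to q_*\Z$ that is surjective on every stalk. By \ref{f:right} and \ref{f:finite}, $H^2(B;\Z)$ is a quotient of $H^2(A;\cP_k)=0$.

\smallskip\noindent\emph{Step 3: the tower.}
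Let $J\le\pi_1K$ be finitely generated with finite abelianisation. Finitely many relations of $J$ suffice to make the abelianisation finite. So there are a finite connected complex $P$ with $H^1(P;\Z)=0$ and a map $g\colon P\to K$ with $g_*\pi_1P=J$.

We construct thin compacta $A_n\subset M\times\R^n$ and surjections $f_n\colon P\to A_n$. Put $f_0=\psi g$ and $A_0=f_0(P)$, which is thin by Step~1. Given $f_n$, choose a map $\theta_n\colon A_n\to\R/\Z$ as specified below. Since $H^1(P;\Z)=0$, the composite $\theta_nf_n$ has a lift $r_n\colon P\to\R$. Set
\[
f_{n+1}=(f_n,r_n),\qquad A_{n+1}=f_{n+1}(P)\subset A_n\times\R .
\]
Then $A_{n+1}$ is thin by Step~2. The pullback of $\theta_n$ to $A_{n+1}$ is null-homotopic, since the last coordinate lifts it to $\R$.

To specify the $\theta_n$, fix a surjection $n\mapsto(m(n),j(n))$ from $\N$ to $\N\times\N$ with $m(n)\le n$. As soon as $A_m$ is defined, list the elements of the countable group $H^1(A_m;\Z)$ as $c_{m,0},c_{m,1},\dots$, allowing repetitions. Let $\theta_n$ represent the pullback of $c_{m(n),j(n)}$ to $A_n$. In this way every class in every $H^1(A_m;\Z)$ dies at a later stage.

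Let $C$ be the image of $(f_0,r_0,r_1,\dots)\colon P\to A_0\times\R^{\N}$. It is a Peano continuum, and by compactness it is the inverse limit of its projections $A_n$. By \ref{f:cech}, $H^1(C;\Z)=H^2(C;\Z)=0$. The Bockstein sequence now gives
\begin{equation}\label{eq:modp}
H^1(C;\Z/p)=0\quad\text{for every prime } p.
\end{equation}

\smallskip\noindent\emph{Step 4: the perfect subgroup.}
Let $Q$ be the image of $\pi_1C$ under the map $C\to A_0\subset M\to K$. Precomposing this map with $P\to C$ gives $\phi\psi g\simeq g$, so $Q$ contains a conjugate of $J$. It remains to show that $Q$ is finitely generated and perfect.

As $C$ is locally path connected, the map $C\to K$ lifts to the covering $K_Q$ with fundamental group $Q$. The lift is surjective on $\pi_1$, and its image lies in a finite connected subcomplex. Hence $Q$ is finitely generated. An epimorphism $Q\to\Z/p$ would define a principal $\Z/p$-bundle over $K_Q$ whose pullback to $C$ has nontrivial monodromy, contrary to \eqref{eq:modp}. Thus the finitely generated group $Q_{\ab}$ has no quotient of prime order, and is trivial.
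\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $z=(xy)^3$, so that $u=tz^3t^{-1}$. The group
\[
S=\langle x,y\mid xyx=yxy,\ x^3=1\rangle
\]
has order $24$ \cite{Co59}. It is identified with the solvable group $\SL(2,3)$ by $x\mapsto\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $y\mapsto\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$, and then $z=-I$ has order two.

We first construct $X$. Let $L\subset Y$ be the complex of the first two relators, and let $N=\ncl{x^3}$ be the kernel of $\pi_1L\to G$. We claim that $N$ is perfect. Since $z^2=1$ in $S$, we have $z^2\in N$, and so $u^2=(tz^2t^{-1})^3$ is the cube of an element of $N$. The second relator gives
\begin{equation}\label{eq:four}
u^2xu^{-2}=x^4
\end{equation}
in $\pi_1L$. Write $[w]$ for the class of $w\in N$ in the $\Z G$-module $N_{\ab}$, which is generated by $[x^3]$. Conjugation by $u^2\in N$ acts trivially on $N_{\ab}$, so cubing \eqref{eq:four} yields $[x^3]=4[x^3]$. Therefore $3N_{\ab}=0$, and in particular $[u^2]=0$. But \eqref{eq:four} also says that $x^3=u^2\cdot xu^{-2}x^{-1}$, whence $[x^3]=(1-x)[u^2]=0$. This proves the claim.

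Let $e_1,e_2,e_3$ be the basis of $C_2(\widetilde Y)$ given by the three relators. The preimage of $L$ in $\widetilde Y$ has first homology $N_{\ab}=0$, so $\partial e_3=\lambda_1\partial e_1+\lambda_2\partial e_2$ for some $\lambda_1,\lambda_2\in\Z G$. Form $X$ by attaching a 3-cell to $Y$ along
\[
e_3-\lambda_1e_1-\lambda_2e_2\in H_2(\widetilde Y)\cong\pi_2(Y).
\]
The $e_3$-coordinate splits $\partial_3$, so $X$ is a D2 complex with fundamental group $G$. Moreover $H_*(X,L;V)=0$ for every $\Z G$-module $V$.

Let $T\subset L$ be the circle labelled $t$. If $x$ and $y$ act trivially on $V$, then the Fox derivatives of the first two relators with respect to $x$ and $y$ act on $V$ by the invertible matrix $\left(\begin{smallmatrix}1&-1\\-1&0\end{smallmatrix}\right)$. Hence
\begin{equation}\label{eq:circle}
H_*(X,T;V)=0\quad\text{whenever $x$ and $y$ act trivially on $V$.}
\end{equation}
In particular, $H_2(X;\Z)=0$ and $H_1(X;\Z)=\Z$.

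Next we examine the subgroups of $G$. Let $D=\langle v,w\mid v^2=w^3=1,\ vwv^{-1}=w^2\rangle$ be the dihedral group of order six. Since $z^3=z$ in $S$,
\[
G\cong\langle S,D,t\mid x=w,\ tzt^{-1}=v\rangle .
\]
This is the fundamental group of a graph of groups with two vertices and two edges. The vertex groups embed, so $x$ has order three in $G$. By Theorem~\ref{thm:tower}, applied to the subgroup $\langle x\rangle$, it now suffices to show that every finitely generated perfect subgroup $Q\le G$ is trivial.

Let $H$ be the kernel of the map $G\to\Z$ that kills $x$ and $y$ and sends $t$ to $1$. Then $Q\le H$. Using a subscript $i$ for conjugation by $t^i$, we can write $H$ as an amalgam along a line:
\[
H=\cdots\ *_{\langle z_i\rangle}\ S_i\ *_{\langle x_i\rangle}\ D_i\ *_{\langle z_{i+1}\rangle}\ S_{i+1}\ *_{\langle x_{i+1}\rangle}\cdots .
\]
Each vertex group is solvable and retracts onto the edge group to its right: for $S$ send $x,y\mapsto x$, and for $D$ kill $w$. Being finitely generated, $Q$ lies in the amalgam of a finite segment. We induct on the number of vertices in the segment; the case of one vertex is clear.

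Write the amalgam of a longer segment as $E*_BE'$, where $E$ is the leftmost vertex group. The retraction $E\to B$ extends to a retraction $E*_BE'\to E'$. The image of $Q$ is finitely generated and perfect, hence trivial by induction. It follows that $Q$ meets each conjugate of $E'$ trivially. So $Q$ acts on the Bass--Serre tree of $E*_BE'$ with trivial edge stabilisers and solvable vertex stabilisers. It is therefore a free product of solvable groups and a free group. Each free factor is a quotient of the perfect group $Q$, so $Q=1$.
\end{proof}

\begin{remark}
(i) The group $G$ is modelled on Ivanov's example \cite{Iv26}, an HNN extension of $\mathrm{GL}(2,3)$ whose stable letter conjugates the central involution to a reflection. There the perfectness of the kernel is checked by computer. Using $z^3$ in place of $z$ in the definition of $u$ is what allows a proof by hand. Theorem~\ref{thm:tower} also gives $\td=3$ for Ivanov's six-cell complex. The passage from a redundant generator of the relation module to a D2 complex is the one used in \cite{BBMN}, where it is credited to Dyer.

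(ii) Dimension enters the proofs only through \ref{f:right} and \ref{f:finite}. Both theorems therefore hold with integral cohomological dimension in place of covering dimension.

(iii) The method has definite limits. The complexes of \cite{BBMN} have torsion in their first homology, and we do not determine $\td$ for them. We do not decide whether every compact two-dimensional ANR is homotopy equivalent to a finite 2-complex. The D2 and relation gap problems for finite groups are also untouched.
\end{remark}

Since the D2 condition does not characterise the homotopy types that have a two-dimensional model, one might look for further conditions that do. These cannot be computable, whether the models are required to be complexes or allowed to be arbitrary Hausdorff spaces.

\begin{corollary}\label{cor:undecidable}
There is a recursive sequence of finite \textnormal{D2} complexes $X_n$ such that, for each $n$, either $X_n$ is homotopy equivalent to a finite wedge of $2$-spheres or $\td(X_n)=3$, and no algorithm decides which alternative holds.
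\end{corollary}

\begin{proof}
Collins and Miller \cite{CM99} construct a recursive sequence of finite presentations such that no algorithm decides which of them define the trivial group, and such that the presentation complex is aspherical whenever the group is nontrivial. Let $W$ be the complex of the $n$th presentation, with generators $s_1,\dots,s_k$ and fundamental group $\Lambda$. Form $X_n$ by gluing $k$ copies of $X$ to $W$, identifying the circle $T$ in the $i$th copy with the loop $s_i$. The $e_3$-coordinates still split $\partial_3$, so $X_n$ is a D2 complex.

Note that $G/\ncl{t}=1$. Indeed, once $t$ is killed, $u=z^3$ commutes with $x$, so the second relator kills $x$ and the first then kills $y$. Thus if $\Lambda=1$, then $X_n$ is simply connected. Its reduced homology is free and concentrated in degree two, so it is homotopy equivalent to a finite wedge of 2-spheres.

Suppose that $\Lambda\ne1$. Then $\widetilde W$ is contractible and $\Lambda$ is torsion-free. Killing every copy of $x$ and $y$ defines a retraction $\pi_1X_n\to\Lambda$; let $K\to X_n$ be the covering that corresponds to its kernel. By \eqref{eq:circle}, $H_*(K,\widetilde W;\Z)=0$, so $K$ is acyclic. The complex $K$ is built from $\widetilde W$ by attaching copies of the infinite cyclic cover of $X$ along lines, for those $s_i$ that are nontrivial in $\Lambda$, and copies of $X$ along $T$, for the other $s_i$. Since $G/\ncl t=1$ and some $s_i$ is nontrivial, $\pi_1K$ is a free product of a nonempty family of copies of $H$. It has elements of order three, and by the Kurosh subgroup theorem it has no nontrivial finitely generated perfect subgroup.

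Assume that $M\to X_n$ is a homotopy equivalence, with $M$ Hausdorff and $\dim M\le2$. Pull $K$ back to a covering $M'\to M$. Then $M'$ is Hausdorff, and $M'\to K$ is a homotopy equivalence because coverings are Hurewicz fibrations. A Peano continuum in $M'$ maps locally injectively onto a Peano continuum in $M$, so it has dimension at most two by \ref{f:finite}. This contradicts Theorem~\ref{thm:tower}. Hence $\td(X_n)=3$.
\end{proof}

\end{document}
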